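# Continuity for infinitely degenerate elliptic equations: a log log threshold in dimension three and higher, and none in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study divergence form equations with measurable coefficients comparable to $\operatorname{diag}(1,\dots,1,f(x)^2)$, where $x$ is the first coordinate. In dimension $n\ge3$ we locate the threshold for continuity of weak solutions. They are continuous if $rf'(r)/f(r)=o(\log\log\frac1r)$, and bounded discontinuous solutions exist if $rf'(r)/f(r)\ge(\log\log\frac1r)^\sigma$ with $\sigma>1$. In particular, the analogue of the Kusuoka–Stroock theorem for measurable coefficients is false. In the plane we prove a Hölder estimate whose constants do not depend on $f$ at all. Consequently all weak solutions are continuous if and only if there is no interval on which $f=0$ almost everywhere.

## 1. Introduction

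Write points of $\mathbb R^n$ as $(x,y,z)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$. For a bounded measurable $f=f(x)\ge0$, put
$$Du=(u_x,\nabla_yu,f(x)u_z),\qquad W(\Omega)=\{u\in L^2(\Omega):Du\in L^2(\Omega)\},$$
where $fu_z$ means the distribution $\partial_z(fu)$. Let $M$ be a measurable symmetric matrix field with $\Lambda^{-1}\le M\le\Lambda$, and let $g$ be a bounded vector field. A *weak solution* is a function $u\in W(\Omega)$ with
$$\int(M\,Du+g)\cdot D\varphi=0\qquad\text{for all }\varphi\in \operatorname{Lip}_c(\Omega).\tag{1.1}$$

This is the general divergence form equation whose symmetric coefficient matrix is comparable to $\operatorname{diag}(1,\dots,1,f^2)$. Freezing coefficients reduces the corresponding quasilinear equations to (1.1). The admissible right-hand sides $\phi$ of [KRSS1, KRSS2] satisfy $|\langle\phi,\varphi\rangle|\le C\int|D\varphi|$, so by Hahn–Banach they are represented by a bounded $g$.

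### Previous results

Suppose $f$ is smooth and positive away from $0$. Fediĭ [F] proved that $\partial_x^2+f^2\partial_z^2$ is hypoelliptic, however fast $f$ vanishes. For even $f$, monotone in $|x|$, Kusuoka and Stroock [KuS] proved that $\partial_x^2+\partial_y^2+f^2\partial_z^2$ is hypoelliptic if and only if $x\log f(x)\to0$.

Korobenko, Rios, Sawyer and Shen developed a De Giorgi–Nash–Moser theory for these geometries. Near $x=0$ set
$$f_{k,\sigma}(x)=|x|^{(\log^{(k)}(1/|x|))^\sigma},$$
where $\log^{(k)}$ is the $k$-fold logarithm. The best results known to me are the following.

- For $f=e^{-|x|^{-\sigma}}$, solutions are locally bounded if $\sigma<1$. They can be unbounded if $\sigma>1$ and $n\ge3$ [KRSS1].
- For $g=0$ and all $n$, solutions are continuous for degeneracies up to $f_{3,\sigma}$ with $\sigma<1$ [KRSS1].
- For $n=2$ and right-hand sides satisfying a Dini condition, solutions are continuous for $f_{3,\sigma}$ with $\sigma<\frac12$, and for $f_{k,\sigma}$ with $k\ge4$ [KRSS2].
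- Korobenko and Sawyer [KS] removed these rate restrictions for a class of homogeneous planar equations, under structural assumptions that include essential doubling of $\log(1/f)$.

For $n\ge3$, this left continuity open throughout the range between $f_{3,1}$ and $e^{-1/|x|}$.

### New results

**Theorem A.** *Let $n\ge3$. Let $f$ be even, bounded, positive and $C^1$ away from $0$, and nondecreasing on some interval $(0,r_0)$. Put $N(r)=rf'(r)/f(r)$.*

*(i) There is $\epsilon=\epsilon(n,\Lambda)>0$ such that, if $N(r)\le\epsilon\log\log\frac1r$ for all small $r$, every weak solution of (1.1) has a continuous representative.*

*(ii) Suppose $N(r)\ge(\log\log\frac1r)^\sigma$ for some $\sigma>1$ and all small $r$. Then there are a matrix field $M$, with $\Lambda=\Lambda(\sigma)$, and a bounded weak solution with $g=0$ near the origin that has no representative continuous at the origin.*

For $f_{k,\sigma}$ one has $N(r)\approx(\log^{(k)}\frac1r)^\sigma$. Thus for $n\ge3$:

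| Degeneracy | Are all weak solutions continuous? |
|---|---|
| $f_{k,\sigma}$ with $k\ge3$, or $k=2$ and $\sigma<1$ | yes |
| $f_{k,\sigma}$ with $k=2$ and $\sigma>1$, or $k=1$ and $\sigma>0$ | no, not even bounded ones |
| $\exp(-\lvert x\rvert^{-\sigma})$, any $\sigma>0$ | no, not even bounded ones |

The one member of the family left undecided is $f_{2,1}$.

In the plane there is no threshold. Given a centre $(x_0,z_0)$, define
$$H(r)=\Big(r\int_{x_0-r}^{x_0+r}f^2\Big)^{1/2},\qquad R(r)=\{|x-x_0|<r,\ |z-z_0|<H(r)\}.$$

**Theorem B.** *Let $n=2$. Let $f$ be bounded and measurable, with $\int_If^2>0$ for every interval $I$. Then every weak solution of (1.1) has a continuous representative. If $\overline{R(r)}\subset\Omega$ and $0<\rho<r$, then*
$$\operatorname*{osc}_{R(\rho)}u\le C\Big(\frac\rho r\Big)^\alpha\Big(\operatorname*{osc}_{R(r)}u+r\|g\|_\infty\Big),\tag{1.2}$$
*where $C$ and $\alpha>0$ depend only on $\Lambda$.*

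The hypothesis is necessary: if $f=0$ a.e. on $I$, every bounded function of $z$ is a local solution over $I$. No monotonicity, continuity, doubling or Dini condition is assumed. When $f$ is even and nondecreasing in $|x|$, the rectangle $R(2\rho)$ contains the control ball of radius $\rho$, so (1.2) gives Hölder continuity in the control metric.

Sections 3 and 4 prove Theorem A(ii), Section 5 proves Theorem A(i), and Section 6 proves Theorem B. These three parts are independent. Section 7 gives two nonlinear applications.

## 2. Standard tools

Mollification in $z$ commutes with $D$ and maps $W$ into $H^1_{\rm loc}$. Hence the usual product, chain and truncation rules hold. Let $W_0$ be the closure of $C_c^\infty$ in $W$. On bounded domains, Poincaré's inequality in $x$ makes $\|Dv\|_2$ a norm on $W_0$.

Subsolutions and supersolutions always refer to $g=0$. Testing with $\eta^2v$ and with $\eta^2/u$ gives the inequalities of Caccioppoli and Moser:
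$$\int|D(\eta v)|^2\le C\int v^2|D\eta|^2\qquad(v\ge0\text{ a subsolution},\ \eta^2v\in W_0),\tag{2.1}$$
$$\int\eta^2|D\log u|^2\le C\int|D\eta|^2\qquad(u>0\text{ a supersolution},\ \eta\in\operatorname{Lip}_c).\tag{2.2}$$

The rescaled function $r^{-1}u(rx,ry,sz)$ solves an equation (1.1) with the same $\Lambda$ and $\|g\|_\infty$, and with $f$ replaced by $rf(rx)/s$. Where $f$ is bounded below, we use the classical uniformly elliptic theory [GT, Chapter 8].

## 3. A quasiregular map with large derivative

The counterexample uses a map of the half-plane whose derivative is large everywhere near the boundary, while its horizontal derivative avoids a fixed direction.

**Lemma 3.1.** *For every $\gamma\in(0,1)$ there are $\varepsilon>0$, $C$, and a smooth complex-valued map*
$$\Phi(y,\xi)=y+i\varepsilon\xi+P(y,\xi),\qquad y\in\mathbb R,\ \xi>0,$$
*such that:*

*(a) $P$ is bounded and vanishes for $\xi\ge1$;*

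*(b) $|\nabla\Phi|^2\le C\det\nabla\Phi$ and $|\nabla^2\Phi|\le C|\nabla\Phi|/\xi$;*

*(c) $C^{-1}(1+\xi^{\gamma-1})\le|\nabla\Phi|\le C(1+\xi^{-1})$;*

*(d) the angle between $\Phi_y$ and $i$ is at least $\pi/6$.*

**Proof.** *Step 1: two measures.* For $0<b<1$, define a $1$-periodic measure $\lambda_b$ with mass one on $[0,1]$ by giving the thirds of each triadic interval the proportions $\frac{1-b}2,\,b,\,\frac{1-b}2$. The outer proportions agree, so adjacent triadic intervals of equal length have comparable mass. Thus $\lambda_b$ is doubling; compare [Ka].

Let $\lambda=\lambda_{2/3}$ and $p_0=\log_23<8/5$. Choose $p\in(1,p_0)$ with
$$(2^p/3)^{1/\gamma}+2(2^{-p}/3)^{1/\gamma}=1.$$
This is possible because the left side is less than $1$ at $p=1$ and greater than $1$ at $p=p_0$. Let $\lambda'=\lambda_b$ with $b=(2^p/3)^{1/\gamma}$. For triadic intervals $I$ of length at most one,
$$\lambda'(I)^\gamma=|I|\Big(\frac{\lambda(I)}{|I|}\Big)^p,\qquad\lambda(I)\le|I|^{1-1/p_0}.\tag{3.1}$$

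*Step 2: a holomorphic map.* Let $\mathcal H$ be the $1$-periodic holomorphic function on the upper half-plane whose real part is the Poisson integral of $\lambda$. Choose its imaginary constant so that $\arg\mathcal H(i\infty)=\pi/(2p)$. Define $\mathcal F$ by
$$\mathcal F'=\mathcal H^p/\mathcal H(i\infty)^p.$$
Since $\operatorname{Re}\mathcal H>0$,
$$-\tfrac{13}{10}\pi<\arg\mathcal F'<\tfrac3{10}\pi,\qquad|\mathcal F''(\zeta)|\le \frac{p\,|\mathcal F'(\zeta)|}{\operatorname{Im}\zeta}.\tag{3.2}$$
In particular, $\mathcal F'$ makes an angle of at least $\pi/5$ with $i$.

The Herglotz formula and (3.1) give
$$|\mathcal F'(\zeta)|\le C\big(1+(\operatorname{Im}\zeta)^{-p/p_0}\big).\tag{3.3}$$
Also $\mathcal F'\to1$ exponentially at $i\infty$. Since $p<p_0$, the function $\mathcal F(\zeta)-\zeta$ is periodic and bounded.

*Step 3: a change of parameter.* Let $\eta$ be the inverse of the distribution function of $\lambda'$. The inverse of a quasisymmetric map is quasisymmetric, so $d\eta$ is a $1$-periodic doubling measure.

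We use the Gaussian form of the Beurling–Ahlfors extension, as in [FKP]. Let $G_\xi$ be the Gaussian density of variance $\xi^2$, and put
$$e=\eta*G_\xi,\qquad m=e_y,\qquad E=e+i\varepsilon\xi m.$$
With $J=\eta([y-\xi,y+\xi])$, doubling gives
$$m\approx|J|/\xi,\qquad|e-\eta(y)|\le C|J|,\qquad|\nabla^km|\le C_k\,m\,\xi^{-k}.$$
Because $e_\xi=\xi e_{yy}$,
$$\det\nabla E=\varepsilon\big(m^2+\xi^2(mm_{yy}-m_y^2)\big)=\varepsilon m^2\xi^{-2}\operatorname{Var},$$
where $\operatorname{Var}$ is the variance of the probability measure $m^{-1}G_\xi(y-s)\,d\eta(s)$. This measure gives mass at least $c$ to each of $[y-\xi,y-\xi/2]$ and $[y+\xi/2,y+\xi]$. Hence $\operatorname{Var}\ge c\xi^2$.

Fix $\varepsilon$ so small that $E_y=m+i\varepsilon\xi m_y$ has $|\arg E_y|\le\pi/30$. By (3.2), the map $\Phi_0=\mathcal F\circ E$ satisfies (b) and (d).

*Step 4: size.* Let $\xi$ range over a bounded interval. Choose a triadic $I\subset J$ with $|I|\approx|J|$ and $|I|\le1$. Then $\lambda'(I)\approx\lambda'(J)=2\xi$, and $\operatorname{Re}\mathcal H(E)\ge c\lambda(I)/|I|$. By (3.1),
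$$|\nabla\Phi_0|\approx\frac{|I|}\xi|\mathcal F'(E)|\ge\frac{c\lambda'(I)^\gamma}\xi\ge c\,\xi^{\gamma-1}.$$
By (3.3), $|\nabla\Phi_0|\le C/\xi$.

Finally, $\Phi_0-y-i\varepsilon\xi$ is bounded, and as $\xi\to\infty$ it tends to a constant, exponentially together with its derivatives. Subtract that constant, cut off the remainder on $[\xi_0,\xi_0+1]$ for a large $\xi_0$, and shrink source and target by the factor $\xi_0+1$. The resulting map has all four properties. ∎

## 4. A bounded discontinuous solution

We prove Theorem A(ii). It suffices to treat $n=3$, since inactive variables can be added. We first construct a barrier and its flux, and then choose $M$ to map the gradient to the flux. This familiar device is also used in Guerra's recent counterexamples [Ge] for a different class of equations.

Fix $1<\sigma'<\sigma$ and $\gamma\in(0,1)$ with $\sigma'(1-\gamma)>1$. Let $\Phi$ be given by Lemma 3.1. We will choose a large $K$, then a small $\kappa$, then a large integer $j_0$. The notation $o(\cdot)$ refers to $j_0\to\infty$ with the other parameters fixed, uniformly in all variables.

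### 4.1. Coordinates

Let $h(x)=\int_0^xf$. Define $T\ge0$ by $h(T)=h(|x|)+|z|$. Put $T_0=2^{1-j_0}$ and
$$\Omega=\{T<T_0,\ |y|<1\},\qquad\Omega^+=\Omega\cap\{y>0\}.$$

In the quadrant $x,z>0$ use the coordinates $(x,y,T)$, where $0<x<T$. The plane $z=0$ becomes $x=T$, and the volume element becomes $f(T)\,dx\,dy\,dT$. With derivatives taken in these coordinates, set
$$\mu=\frac{f(x)}{f(T)},\qquad\widetilde D\varphi=(\varphi_x,\varphi_y,\mu\varphi_T).$$
Then
$$D\varphi=(\varphi_x+\mu\varphi_T,\ \varphi_y,\ \mu\varphi_T)=B\widetilde D\varphi$$
for a constant invertible matrix $B$.

Write $N_0(r)=(\log\log\frac1r)^\sigma$. This function is decreasing, so the hypothesis gives
$$\mu\le(x/T)^{N_0(T)},\qquad h(x)/f(x)\le T/N_0(T).$$

For $j\ge j_0$, let $\Delta_j=[2^{-j},2^{1-j}]$. On $\Delta_j$ put $\rho=2^{-j}/10$, and choose a smooth function $\tau(T)$ with
$$\rho(\log j)^{-\sigma'}\le\tau\le\rho,\qquad|\tau'|\le\tfrac12.$$
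We require $\tau=\rho$ near the endpoints and $\tau=\rho(\log j)^{-\sigma'}$ on the middle third. Since $\sigma'<\sigma$, for large $j_0$ we have
$$h(x)/f(x)=o(\tau),\qquad\mu\le e^{-(T-x)/\tau}.\tag{4.1}$$

### 4.2. The barrier

For $T\in\Delta_j$, define
$$\Psi=y-i\varepsilon x+\rho\,P\Big(\frac y\rho,\frac{T-x+\tau(T)}\rho\Big).$$
Derivatives of $\Phi$ will always be evaluated at this same argument. The last term vanishes near the endpoints of $\Delta_j$, so $\Psi$ is smooth for $0<T\le T_0$. It also vanishes at $x=0$, where therefore $\Psi=y$.

For $k\ge j_0-1$ choose smooth coefficients $c_k(T)$ that behave as follows as $T$ increases.

- $c_k=k^{-2}$ until the middle third of $\Delta_{k+1}$.
- Across that third it rises to $1$, with $0\le c_k'\le C2^k(\log k)c_k$.
- It remains $1$ until the last third of $\Delta_k$.
- Across that third it decreases to $0$, with $|c_k'|\le C2^k$, and afterwards it is $0$.

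On $\Delta_j$ only the indices $k\le j$ occur, and at each point $c_j=1$ or $c_{j-1}=1$.

For $y\ge0$ put
$$e_k=\exp(-\kappa2^k\Psi),\qquad Z=v+i\tilde v=\sum c_ke_k,\qquad S=\kappa\sum2^kc_ke_k,\qquad Q=\sum c_k'e_k.$$
The barrier is the real function $v$. Since $|2^k(\Psi-y)|\le C$ for $k\le j$,
$$e_k=e^{-\kappa2^ky}(1+O(\kappa)),\qquad\arg S=O(\kappa),\qquad|S|\approx\kappa\sum2^kc_k|e_k|.$$
For small $\kappa$ and large $j_0$, it follows that
$$v>0,\qquad v\ge\tfrac34\ \text{ on }y=0,\qquad\limsup_{T\to0}\ \sup_{y\ge y_0}v\le2\sum_{k\ge j_0-1}k^{-2}\le\tfrac18\tag{4.2}$$
for every $y_0>0$, uniformly in $x$.

Differentiation gives
$$Z_y=-S\Phi_y,\qquad Z_x=S\Phi_\xi,\qquad Z_T=(1+\tau')(-Z_x+i\varepsilon S)+Q.$$
Set $q=|Z_y|\approx|S||\nabla\Phi|\ge c|S|>0$. By Lemma 3.1(b), with constants independent of $\kappa$,
$$|Z_x|\le Cq,\qquad v_x\tilde v_y-v_y\tilde v_x=|S|^2\det\nabla\Phi\ge c_*q^2.\tag{4.3}$$
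Because $\arg S=O(\kappa)$, we also have
$$v_T=-(1+\tau')v_x+O(\kappa q)+\operatorname{Re}Q.\tag{4.4}$$

We need three further estimates.

**The term $Q$.** On the first third of $\Delta_j$, $Q=0$.

On the last third, $Q=c_j'e_j$ and $c_{j-1}=1$. Since $y\ge0$, we have $|e_j|\le C|e_{j-1}|$. Thus $\operatorname{Re}Q\le0$ and $|Q|\le C|S|/\kappa$.

On the middle third, $|Q|\le C(\log j)|S|/\kappa$, while Lemma 3.1(c) gives
$$q\ge c|S|\,\frac{(\log j)^{\sigma'(1-\gamma)}}{1+(T-x)/\tau}.$$
By (4.1) and $\sigma'(1-\gamma)>1$, we get $\mu|Q|=o(q)$ there.

In all three cases,
$$\mu\operatorname{Re}Q\le o(q),\qquad|\widetilde Dv|\le C_\kappa q.\tag{4.5}$$

**Second derivatives.** Let $\nabla$ act in $(x,y,T)$. Lemma 3.1(c) gives $|\nabla\Psi|\le C\rho/\tau$. With the bounds on $Q$, this yields
$$|\nabla S|\le C2^j|S||\nabla\Psi|+\kappa2^j|Q|\le C|S|/\tau.$$
Lemma 3.1(b) then gives
$$|\nabla Z_y|\le Cq/\tau.\tag{4.6}$$

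**The omitted direction.** For small $\kappa$, Lemma 3.1(d) shows that $Z_y$ makes an angle of at least $\pi/7$ with $-i$. So there is $\theta>0$, independent of $\kappa$, such that $|v_y|\le\theta q$ implies $\tilde v_y\ge q/2$. After decreasing $\theta$, (4.3) shows that it also implies $v_x>0$.

Where $|v_y|>\theta q$, we use $|v_x|\le Cq$. Hence, for a large $K$ independent of $\kappa$,
$$Kv_y^2+2(1+\tau')q\,v_x\ge0\quad\text{everywhere}.\tag{4.7}$$

### 4.3. The flux and the matrix

Put $\Theta_1=Kh(x)v_y$ and $\Theta_2=2h(x)q$. In the coordinates $(x,y,T)$ define
$$\mathcal V=f(T)(\tilde v_y,-\tilde v_x,0)+(-\partial_y\Theta_1,\partial_x\Theta_1,0)+(\partial_T\Theta_2,0,-\partial_x\Theta_2).$$
Each summand is divergence free. Write $\mathcal V=(f(T)V_1,f(T)V_2,f(x)V_3)$, so that
$$\mathcal V\cdot\nabla\varphi=f(T)\,V\cdot\widetilde D\varphi.$$
By (4.1) and (4.6),
$$V=(\tilde v_y,\ -\tilde v_x+K\mu v_y,\ -2q)+o(q).$$

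Using (4.3), (4.4), (4.5) and (4.7), we obtain
$$\begin{aligned}V\cdot\widetilde Dv&=(v_x\tilde v_y-v_y\tilde v_x)+\mu(Kv_y^2-2qv_T)+o(q^2)\\&\ge(c_*-C\kappa-o(1))\,q^2\ \ge\ \tfrac12c_*q^2,\end{aligned}$$
once $\kappa$ is small and $j_0$ is large. Both $V$ and $d=\widetilde Dv$ have length at most $Cq$. Therefore
$$\widetilde M=\frac{V\otimes V}{V\cdot d}+I-\frac{d\otimes d}{|d|^2}$$
is symmetric, bounded and uniformly positive definite, and $\widetilde Md=V$. Set $M=B^{-\mathsf T}\widetilde MB^{-1}$. Its ellipticity constant depends only on $\sigma$.

It remains to check the two faces of the quadrant. On $x=0$ we have $h=0$ and $\tilde v=0$, so $\mathcal V_1=0$. On $x=T$ the outward normal is a positive multiple of $(1,0,-1)$, and
$$\mathcal V_1-\mathcal V_3=f(T)\big(\tilde v_y+2q+o(q)\big)\ge0.$$

Let $0\le\varphi\in\operatorname{Lip}_c(\Omega^+\setminus\{T=0\})$. The divergence theorem gives
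$$\int_{x,z>0}M\,Dv\cdot D\varphi\;dx\,dy\,dz=\int\mathcal V\cdot\nabla\varphi\;dx\,dy\,dT\ge0.$$
Reflect $v$ evenly in $x$ and in $z$, and reflect $M$ accordingly. Then $v$ is a locally Lipschitz supersolution in $\Omega^+$ minus the $y$-axis.

### 4.4. The solution

By (4.2), for large $L$ the function $\psi=\min(Ly,1)$ satisfies $\psi\ge\frac12-v$ on $\partial\Omega^+\setminus\{T=0\}$. Let $u\in\psi+W_0(\Omega^+)$ be the Lax–Milgram solution of (1.1) with $g=0$. Truncation gives $0\le u\le1$.

The function $\zeta=(\frac12-v-u)_+$ is a bounded subsolution off the $y$-axis. If $\chi(x,z)$ is Lipschitz and vanishes near $(0,0)$, then $\chi\zeta\in W_0(\Omega^+)$, and (2.1) gives
$$\int|D(\chi\zeta)|^2\le C\int|\nabla\chi|^2.$$
Points have zero capacity in the plane, so we can let $\chi\to1$ a.e. while the right side tends to zero. Poincaré's inequality gives $\zeta=0$.

Thus $u\ge\frac12-v$. By (4.2), $u\ge\frac14$ in a neighbourhood of every point $(0,y,0)$ with $0<y<1$.

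Extend $u$ oddly in $y$ and reflect $M$. This gives a bounded weak solution in $\Omega$: the even part of a test function contributes zero, and its odd part lies in $W_0(\Omega^+)$. Every neighbourhood of the origin contains open sets where $u\ge\frac14$ and open sets where $u\le-\frac14$. This proves Theorem A(ii). ∎

## 5. Continuity below the threshold

We prove Theorem A(i). Constants depend only on $n$ and $\Lambda$. Solutions are continuous off $\{x=0\}$ by the classical theory, so after a translation we work at the origin.

We may assume $g=0$. Otherwise add a nondegenerate variable $y'$ and put $K=2\Lambda\|g\|_\infty$. Then $u+Ky'$ solves a homogeneous equation of the same type, with matrix
$$\begin{pmatrix}M&g/K\\g^{\mathsf T}/K&1\end{pmatrix}$$
and ellipticity constant $2\Lambda$.

### 5.1. Normalization

Let $\epsilon\le1$, and take $r$ so small that $L=\epsilon\log\log\frac1r\ge3$. For $0<s\le1$,
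$$N(sr)\le L+\log(1/s)\le Ls^{-1/2}.$$
Rescale $(x,y)$ by $r$. Choose $\delta\in(0,1]$ maximizing $\delta^2f(1-\delta)$, where $f(0)=f(0+)$. Then rescale $z$ so that $\delta f(1-\delta)=1$. In the new variables,
$$e^{-2L|x|^{-1/2}}\le f(x)\le\frac\delta{(1-|x|)^2}\quad(0<|x|<1),\qquad\delta\ge c/L.\tag{5.1}$$
The last bound holds because $f'/f=2/\delta$ at $1-\delta$ if the maximum is interior. In particular,
$$f\le\frac4{1-|x|}\quad\text{for }|x|\le1-\tfrac\delta4,\qquad1\le\delta f\le16\quad\text{for }1-\delta\le|x|\le1-\tfrac\delta4.\tag{5.2}$$

Put $s_0=1-\delta/2$ and $S(s,R)=\{|x|<s\}\times B_R$, where $B_R$ is a ball in the variables $(y,z)$. We call the sets $\{|x|=s_0\}$ the *faces*.

**Lemma 5.1.** *Let $u$ be a solution in $S(1,R)$ with $u\le0$ on the faces. If $C_1L\le t<R$, then*
$$\operatorname*{ess\,sup}_{S(s_0,R-t)}u\le e^{-ct}\|u_+\|_{L^2(S(s_0,R))}.$$

**Proof.** We iterate over thinner and thinner slabs, in the spirit of the proofs of Levinson's log log theorem. Normalize the norm on the right to be $1$. Set
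$$s_j=2^{-j}s_0,\qquad t_j=2^{-j/2}t/4,\qquad R_0=R,\qquad R_{j+1}=R_j-t_j,\qquad k_0=0.$$
Note that $\sum t_j<t$.

Suppose $u\le k_j$ on $\{|x|=s_j\}\times B_{R_j}$, with $k_j\ge0$. Let $v=(u-k_j)_+$ for $|x|<s_j$, extended by zero for larger $|x|$. This is a subsolution. By (5.2), Hardy's inequality for $j=0$ and Poincaré's inequality for $j\ge1$ give
$$\int(1+f^2)v^2\,dx\le Cs_j^2\int v_x^2\,dx.$$

Let $E(\varrho)=\int_{S(s_j,\varrho)}(1+f^2)v^2$. Applying (2.1) with a cutoff depending only on $(y,z)$, we get $E(\varrho-C's_j)\le\frac12E(\varrho)$ for a large $C'$. Since $E(R_j)\le CL^2$,
$$E(R_j-t_j/2)\le CL^2\exp(-ct\,2^{j/2}).$$

Around a point with $s_{j+1}\le|x|\le s_j$ and $(y,z)\in B_{R_{j+1}}$, take a box with sides $\ell=c\,s_j^{3/2}/L$ in $(x,y)$ and $\ell f(x)$ in $z$. It lies in $S(1,R_j-t_j/2)$. On this box $f$ varies by a bounded factor, so the equation is uniformly elliptic after rescaling. By (5.1), its volume is at least $\exp(-CL2^{j/2})$.

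If $C_1$ is large, the classical local maximum estimate now gives, at that point,
$$v\le\exp\big((CL-ct)2^{j/2}\big)\le\exp(-c't\,2^{j/2}).$$
Define $k_{j+1}-k_j$ to be the last quantity. This continues the induction, and summing the increments proves the lemma. ∎

Apply the lemma to $\pm u-k$, where $k$ bounds $|u|$ on the faces. This shows that all solutions are locally bounded.

**Lemma 5.2.** *If $R\ge L$ and $u>0$ is a solution in $S(1,2R)$, then $\log u$ has oscillation at most $CR$ on $\{|x|=s_0\}\times B_R$.*

**Proof.** Consider balls $b$ in the variables $(x,y)$ whose centre satisfies $|x|\le s_0$ and $|y|\le R$, with radius $\varrho=(1-|x|)/8$.

If $b$ is centred on a face, (5.2) and the classical Harnack inequality show that $\log u$ has bounded oscillation on the product of $b$ with a unit $z$-interval. So moving along a face to $z=0$ changes $\log u$ by at most $CR$.

To move in $(x,y)$, set $U(x,y)=\int_0^1\log u\,dz$. We have $f\le C/\varrho$ on $2b$, so (2.2) gives
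$$\int_b|\nabla U|^2\le C|b|\varrho^{-2}.$$
By Poincaré's inequality, the means of $U$ over two such balls that overlap in a fixed proportion differ by at most $C$. Any two face balls can be joined through $\{x=0\}$ by a chain of at most $C\log(2/\delta)+CR\le C'R$ such balls. ∎

### 5.2. Iteration

Let $t=C_2L$ with $C_2$ large, and suppose $0<u<1$ in $S(1,4t)$. By Lemma 5.2, one of $u$ and $1-u$, say $u$, is at least $\vartheta=e^{-CL}$ on the faces over $B_{2t}$. Lemma 5.1 gives
$$1-u/\vartheta\le Ct^{n/2}e^{-ct}\le\tfrac12\qquad\text{in }S(s_0,t).$$
So $u\ge\vartheta/2$ there.

In the original variables, the unit of $z$ lies between $rf(r/2)/4$ and $rf(r)$. With $\mathcal Q(r)=\{|x|<r,\ |y|<r,\ |z|<rf(r)\}$, we have proved
$$\operatorname*{ess\,osc}_{\mathcal Q(r/4)}u\le\Big(1-\big(\log\tfrac1r\big)^{-C\epsilon}\Big)\operatorname*{ess\,osc}_{\mathcal Q(CLr)}u.$$

Take $r_j=1/j!$. For large $j$, the outer box at $r_{j+1}$ lies in the inner box at $r_j$. If $2C\epsilon\le1$, then $(\log j!)^{-C\epsilon}\ge1/j$, so the product of the contraction factors is zero.

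The essential oscillation therefore vanishes at every point, and $u$ has a continuous representative. ∎

## 6. The plane

We prove Theorem B. Constants depend only on $\Lambda$ unless indicated.

Until Section 6.5, assume that $f$ is bounded below by a positive number. This number will not enter any estimate. Extend the coefficients to the whole plane and put $d\nu=f^2dx$.

For a bounded interval $I$, we use two functions on the strip $I\times\mathbb R$:

- $w_I$ is the bounded solution of (1.1) with zero boundary values;
- $\omega_I$ is the bounded solution with $g=0$ that equals $0$ on the left side and $1$ on the right side.

By the classical theory these functions exist, are continuous up to the boundary, and have uniformly locally finite energy. Also $\|w_I\|_\infty\to0$ as $|I|\to0$, and bounded homogeneous solutions obey the maximum principle on open subsets of a strip.

### 6.1. Layers and a weighted energy estimate

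Fix $x_0\in I$. Let $t_0$ be the larger of the $\nu$-masses of the two components of $I\setminus\{x_0\}$. Set
$$t_j=2^{-j}t_0,\qquad I_j=(a_j,b_j)=\Big\{x\in I:\Big|\int_{x_0}^xd\nu\Big|<t_j\Big\},\qquad Y_j=I_j\setminus I_{j+1}.$$
Then $\nu(Y_j)\le t_j$. If $a_j>a_0$, then $\nu(a_j,a_{j+1})=t_j/2$, and likewise on the right.

For a number $\beta=\beta(\Lambda)\in(0,\frac18]$ chosen below, put
$$\ell_j=\sum_{k\ge0}2^{-\beta k}|Y_{j+k}|.$$
Then
$$\ell_j\le|I_j|,\qquad\ell_{j+1}\le2\ell_j,\qquad\sum_j\ell_j\le C|I|.\tag{6.1}$$
To *normalize at $j$* means to rescale $x$ and $z$ so that $t_j=\ell_j=1$.

For $h>0$ and $z_0\in\mathbb R$, write
$$\phi(z)=\frac1{2h}e^{-|z-z_0|/h},\qquad\langle F\rangle_Y=\int_{Y\times\mathbb R}F\phi\,dx\,dz.$$

**Lemma 6.1.** *There are $\beta$ and $h_0$ such that, if $|g|\le1$ and $h\ge h_0\sqrt{t_j\ell_j}$, then*
$$\langle|Dw_{I_j}|^2\rangle_{Y_{j+k}}\le C\ell_j2^{k/4}\qquad(k\ge0).$$

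**Proof.** We may take $j=0$ and normalize. Until $\beta$ is chosen, constants are independent of it. Put
$$w=w_I,\qquad\mathcal J=MDw+g,\qquad e_k=\langle|Dw|^2\rangle_{Y_k},\qquad E_i=\sum_{k<i}e_k.$$
Let $\|\cdot\|$ denote the norm of $L^2(\phi\,dz)$.

We have $|Y_i|\le2^{\beta i}$ and $|I\setminus I_i|\le2^{\beta i}$. Integrating from the sides of the strip gives
$$\|w(x)\|^2\le2^{\beta i}E_i\quad(x\notin I_i).$$
Since $\nu(Y_k)\le2^{-k}$, it follows that
$$\langle f^2w^2\rangle_{I\setminus I_i}\le CE_i.\tag{6.2}$$
Testing with $w\phi$ and taking $h_0$ large now gives $E_\infty\le C|I|$.

We claim the hole-filling inequality
$$E_i\le C_0X_i,\qquad X_i=2^{\beta i}+\sum_{k\ge i}2^{-(k-i)/2}e_k.\tag{6.3}$$
If $|I_{i+1}|<|I|/2$, then $|I|\le C2^{\beta i}$, and (6.3) follows from the bound on $E_\infty$.

Otherwise choose $a\in[a_i,a_{i+1}]$ and $b\in[b_{i+1},b_i]$ with
$$\|w_z(a)\|^2+\|w_z(b)\|^2\le C2^ie_i.$$
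If $a_i=a_0$, take $a=a_0$; if not, use Chebyshev's inequality for $\nu$. Choose $b$ in the same way.

Let $\psi$ equal $w$ outside $(a,b)$ and be affine in $x$ inside. For $x\in(a,b)$,
$$\|\psi\|^2+|I|^2\|\psi_x\|^2\le C2^{\beta i}E_{i+1},\qquad\|\psi_z\|^2\le C2^ie_i.$$
Moreover,
$$\int_I\|\mathcal J\|\,dx\le C|I|,\qquad\int_{I_i}f\|\mathcal J\|\,dx\le C\sum_{k\ge i}2^{-k/2}(e_k+|Y_k|)^{1/2}\le C2^{-i/2}X_i^{1/2}.$$

Test with $\psi\phi$. By these bounds, the integral over $(a,b)\times\mathbb R$ is at most $CX_i+C(X_iE_{i+1})^{1/2}$ in absolute value. By (6.2), the integral over the rest is at least
$$\frac{E_i}{2\Lambda}-C2^{\beta i}-\frac ChE_{i+1}.$$
Since $E_{i+1}\le E_i+X_i$, this proves (6.3) for large $h_0$.

Let $A=\sum4^{-\beta k}e_k<\infty$. Multiply (6.3) by $4^{-\beta i}$ and sum over $i\ge0$:
$$\frac A{4^\beta-1}\le7C_0A+\frac{C_0}{1-2^{-\beta}}.$$
Choose $\beta$ with $4^\beta-1\le1/(14C_0)$. Then $A\le C$, so $e_k\le C4^{\beta k}\le C2^{k/4}$. ∎

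The next lemma is a form of the Courant–Lebesgue argument. A *staircase* is a curve of horizontal and vertical segments running from $z=-\infty$ to $z=+\infty$.

**Lemma 6.2.** *Let $J\subset J'$ be compact intervals with $|J'|\le K$ and $\nu(J)\ge1/K$. Let $v$ be continuous and locally $H^1$ on $J'\times\mathbb R$. Suppose that, for every interval $Z$ of length $K$,*
$$\int_{J'\times Z}|Dv|^2\le K',\qquad\big|\{z\in Z:\min_{J'}v(\cdot,z)\le K'\}\big|\ge1/K'.$$
*Then $v\le C(K,K')$ on some staircase in $J\times\mathbb R$.*

**Proof.** Partition $\mathbb R$ into consecutive intervals $Z_k$ of length $K$. By Chebyshev's inequality, choose $z_k\in Z_k$ with $\min_{J'}v(\cdot,z_k)\le K'$ and $\int_{J'}v_x(x,z_k)^2dx\le C$. Then $v(\cdot,z_k)\le C$ on $J'$.

By Chebyshev's inequality for $\nu$, choose $x_k\in J$ with $\int_{Z_k\cup Z_{k+1}}v_z(x_k,z)^2dz\le C$. Join the vertical segments $\{x_k\}\times[z_k,z_{k+1}]$ by horizontal ones. ∎

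### 6.2. A uniform maximum estimate

**Proposition 6.3.** $\|w_I\|_\infty\le C|I|\,\|g\|_\infty$.

**Proof.** Assume $|g|\le1$, fix $x_0\in I$, and normalize at $j$. The difference $w_{I_j}-w_{I_{j+1}}$ solves the homogeneous equation in $I_{j+1}\times\mathbb R$.

If $b_{j+1}=b_j$, it vanishes on the line $x=b_j$. Otherwise apply Lemma 6.2 with
$$v=|w_{I_j}|+|w_{I_{j+1}}|,\qquad J=[b_{j+2},b_{j+1}],\qquad J'=[b_{j+2},b_j],\tag{6.4}$$
extending $w_{I_{j+1}}$ by zero. Here $\nu(J)=\frac14$, $|J'|\le3$, and $v=0$ on $x=b_j$. The energy bound follows from Lemma 6.1 at $j$ and $j+1$, together with (6.1). So the difference is bounded by $C$ on a staircase to the right of $x_0$.

The same holds on the left. By the maximum principle, in the original units,
$$|w_{I_j}-w_{I_{j+1}}|(x_0,z)\le C\ell_j.$$
Sum over $j$, using (6.1) and $w_{I_j}\to0$. ∎

### 6.3. A uniform crossing estimate

**Proposition 6.4.** *One has $\omega_I\ge c_1>0$ on the right half of $I\times\mathbb R$.*

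**Proof.** Take $I=(-1,1)$ and $x_0=0$. Consider the finitely many $j$ with $a_j\le-\frac12$. For these, $\frac12\le|I_j|\le2$.

Write $\omega_j=\omega_{I_j}$ and $U=|I_j|\omega_j$. The function $U-(x-a_j)$ is $w_{I_j}$ for $g=M(1,0)^{\mathsf T}$. Hence $U$ also satisfies the estimate of Lemma 6.1.

When using (2.2), we extend $U$ by its constant boundary value to $x>b_j$, and redefine $f=1$ there after rescaling. The extension is a positive supersolution on $x>a_j$.

*Step 1. We show that*
$$\omega_j\ge e^{-C\ell_j}\qquad\text{for }x\ge b_{j+1}.\tag{6.5}$$
We may assume $b_{j+1}<b_j$. Take $J,J'$ as in (6.4). Normalize at $j$ and apply Lemma 6.2 to $|I_j|-U$. The maximum principle gives $\omega_j\ge1-C\ell_j$ for $x\ge b_{j+1}$, in the original units.

Alternatively, rescale only $z$, so that $t_j=1$. Since $b_{j+2}-a_j\ge\frac12$, (2.2) bounds the energy of $\log\omega_j$ on boxes over $J'$. Lemma 6.2 applied to $-\log\omega_j$ gives $\omega_j\ge c$ for $x\ge b_{j+1}$. The two bounds imply (6.5).

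*Step 2. We show that, if $a_{j+1}-a_j\ge\theta\ell_j$, then*
$$\omega_j\ge c_\theta\ell_j\qquad\text{for }x\ge a_{j+2}.\tag{6.6}$$
Normalize at $j$, and let $L=|I_j|\ge1$. We must show $U\ge c_\theta$. Put $\mathcal J=MDU$, and define the averaged flux
$$\mathsf F(x)=\int\mathcal J_1\phi\,dz.$$
The equation gives $\mathsf F'=\int f\mathcal J_2\phi'\,dz$. By Lemma 6.1,
$$\operatorname{osc}\mathsf F\le h^{-1}\langle f|\mathcal J|\rangle_{I_j}\le Ch^{-1}\sum_k2^{-k/2}2^{k/8}\le C/h.$$
Now test with $(U-x+a_j)\phi$, noting that $|U-x+a_j|\le L$. This gives
$$\int_{I_j}\mathsf F\,dx\ge\langle\mathcal J\cdot DU\rangle_{I_j}-CL/h\ge L/\Lambda-CL/h.$$
Fix $h=h(\Lambda)$ large. Then $\mathsf F\ge1/(2\Lambda)$ throughout $I_j$.

Let $J=[a_{j+1},a_{j+2}]$ and $J'=[\frac12(a_j+a_{j+1}),a_{j+2}]$. Then $\nu(J)=\frac14$ and $\theta/2\le|J'|\le3$. Inequality (2.2), with a cutoff in $x$ multiplied by $\sqrt\phi$, gives $\langle|D\log U|^2\rangle_{J'}\le C_\theta$. Thus, for every $s>0$,
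$$c\theta\le\langle|DU|\rangle_{J'}\le C_\theta s+C\langle\mathbf 1_{\{U>s\}}\rangle_{J'}^{1/2}.$$

For a small $s=s(\theta)$, the last average is bounded below, uniformly in the centre $z_0$. Discard the tails of $\phi$. Every interval $Z$ of a fixed large length then contains a set of measure at least $c_\theta$ on which $\max_{J'}U>s$. Lemma 6.2 applied to $-\log U$, followed by the maximum principle, proves (6.6).

*Step 3. Summation.* Let $m(x)=\inf_z\omega_I(x,z)$. By the maximum principle, $m$ is nondecreasing, and
$$\omega_I\ge m(a_j)+\big(m(b_j)-m(a_j)\big)\omega_j\qquad\text{in }I_j\times\mathbb R.$$
So (6.5) gives $m(b_{j+1})\ge e^{-C\ell_j}m(b_j)$. By (6.1), $m(b_j)\ge c'$ for all the indices under consideration.

If $m(0)\ge c'/2$, we are done. Otherwise (6.6) gives
$$m(a_{j+2})-m(a_j)\ge\tfrac12c'c_\theta\,(a_{j+1}-a_j)$$
whenever $a_{j+1}-a_j\ge\theta\ell_j$. The lengths $a_{j+1}-a_j$ sum to at least $\frac12$. For small $\theta$, (6.1) shows that those violating the condition sum to at most $\frac14$. Summing over the others gives $2m(0)\ge c'c_\theta/8$. ∎

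Applying the proposition to successive left halves, we get
$$\omega_I(x,z)\ge c_1^3\qquad\text{whenever }x-\inf I\ge|I|/8.\tag{6.7}$$

### 6.4. Decay of oscillation

Take the centre to be the origin and first let $g=0$. On $(-1,1)$ put $d(x)=1-|x|$ and $\Theta(s)=\nu\{d>s\}$. Choose $s_*\in(0,\frac12]$ maximizing $s^4\Theta(s)$ on that interval, and put
$$h_*=\sqrt{s_*\Theta(s_*)},\qquad I'=\{d>s_*/2\}.$$
Maximality gives
$$H(\tfrac12)\le h_*\le H(1),\qquad\Theta(s)\le16(s_*/s)^4\Theta(s_*)\quad(s>0).$$

There is also an interval $J\subset\{d>s_*\}$ with $|J|\le8s_*$ and $\nu(J)\ge\Theta(s_*)/3$. If $s_*>\frac14$, take $J=\{d>s_*\}$. Otherwise $\Theta(2s_*)\le\Theta(s_*)/16$, and one component of $\{s_*<d\le2s_*\}$ works.

Rescale so that $s_*=\Theta(s_*)=h_*=1$. Then $\int_{I'}(1+d^3)\,d\nu\le C$.

*Vertical decay.* Suppose $\psi$ vanishes outside $I'\times\mathbb R$, and let $\mathcal E=\int|D\psi|^2$. With norms taken in $z$,
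$$\|\psi(x)\|_2^2\le d(x)\mathcal E,\qquad\|\psi(x)\|_4^4\le\|\psi(x)\|_2^3\|\psi_z(x)\|_2.$$
Cauchy–Schwarz gives the Sobolev inequality
$$\iint\psi^4\,d\nu\,dz\le C\mathcal E^2.\tag{6.8}$$

Let $I''\subset I'$ and $K\ge2$. Let $0\le v\le1$ be a continuous subsolution on $I''\times(z_1-K,z_1+K)$ that vanishes on the vertical sides. For $p\ge1$ and a cutoff $\eta(z)$, (2.1) and (6.8) give
$$\|\eta v^p\|_{L^4(d\nu\,dz)}\le C\|\eta'v^p\|_{L^2(d\nu\,dz)}.$$
Moser iteration, followed by one application with $p=1$ and $|\eta'|\le2/K$, yields
$$\sup_xv(x,z_1)\le C\|v\|_{L^4(d\nu\,dz;\,|z-z_1|<1)}\le CK^{-1/2}.\tag{6.9}$$
Fix $K$ so that the right side is at most $c_1^3/2$.

*Positivity.* Let $0<u<1$ be a solution over the full interval for $|z|<3K$. By (2.2), both $\log u$ and $\log(1-u)$ have energy at most $C$ on $J\times(-2K,2K)$. Hence, for some $x_*\in J$, both have bounded oscillation on $\{x_*\}\times[-2K,2K]$. One of $u$ and $1-u$, say $u$, is therefore at least $c_2>0$ on this segment.

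Take $x$ in the middle half of the full interval, and $|z|<K$. By symmetry assume $x<x_*$, and let $I''=(\inf I',x_*)$. By (6.7), $\omega_{I''}(x,z)\ge c_1^3$. Apply (6.9) to $v=(\omega_{I''}-u/c_2)_+$. It gives $u(x,z)\ge c_2c_1^3/2$.

Undo the rescaling. Since $H(\lambda r)\ge\sqrt\lambda\,H(r)$ for $\lambda\ge1$, we have proved
$$\operatorname*{osc}_{R(1/2)}u\le(1-c)\operatorname*{osc}_{R(9K^2)}u.$$

For general $g$, subtract $w_{(-r,r)}$ and use Proposition 6.3. By scaling, with $\vartheta=1/(18K^2)$,
$$\operatorname*{osc}_{R(\vartheta r)}u\le(1-c)\operatorname*{osc}_{R(r)}u+Cr\|g\|_\infty.$$
Iteration gives (1.2).

### 6.5. Removing the lower bound on $f$

Let $f$ and $u$ be as in Theorem B. Choose rectangles $R(r)\Subset R'\Subset R''\Subset\Omega$.

Mollification in $z$ gives $\varphi_k\in H^1(R'')$ converging to $u$ in $W(R'')$. Choose $\epsilon_k\downarrow0$ with $\epsilon_k\|\partial_z\varphi_k\|_2\to0$. Let $D_k$ be the gradient associated with $f_k=f+\epsilon_k$. Let $u_k\in\varphi_k+H_0^1(R'')$ solve (1.1) with $D_k$ and the same $M,g$.

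The norms $\|D_ku_k\|_2$ and $\|u_k\|_2$ are bounded. Along a subsequence $u_k\rightharpoonup\tilde u$, and convergence in distributions identifies the weak limit of $D_ku_k$ as $D\tilde u$. So $\tilde u$ solves (1.1), and $\tilde u-u\in W_0(R'')$. Testing with this difference gives $\tilde u=u$.

The two side margins of $R''\setminus R'$ have positive $\nu$-mass. By Chebyshev's inequality, as in Lemma 6.2, there is a rectangle between $R'$ and $R''$ on whose boundary $u_k$ has oscillation bounded independently of $k$. Proposition 6.3 and the maximum principle then bound $\operatorname{osc}_{R'}u_k$.

The rectangles for $f_k$ contain those for $f$. So (1.2) for $u_k$ gives equicontinuity, and $u_k\to u$ locally uniformly in $R'$. Estimate (1.2) passes to the limit. This proves Theorem B. ∎

## 7. Two nonlinear consequences

The first is a quasilinear form of Fediĭ's theorem, with no condition on the rate or shape of the degeneracy.

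**Corollary 7.1.** *Let $k(x,u)\ge0$ be smooth and positive for $x\ne0$. Assume $|k_u|\le Ck$ and $k(x,u)\approx k(x,0)$. Then every weak solution of $u_{xx}+\partial_z(k(x,u)u_z)=0$ is $C^\infty$.*

**Proof.** Under these hypotheses, Rios, Sawyer and Wheeden proved that every *continuous* weak solution is smooth [RSW, Theorem 2.2]. Theorem B, with $f^2=k(\cdot,0)$, gives continuity. ∎

The second concerns Monge–Ampère equations whose density depends on both variables. Compare [Gu] for finite type, and [KRSS2] for $k=f_{3,\sigma}(x)^2$ under a weaker convexity hypothesis.

**Corollary 7.2.** *Let $u\in C^{1,1}$ satisfy $\det\nabla^2u=k(x,z)$ and $u_{zz}\ge c>0$ a.e. Suppose $\sqrt k$ is Lipschitz and $k\approx f(x)^2$, with $f$ as in Theorem B. Then $u\in C^2$.*

**Proof.** The partial Legendre map $(s,t)=(x,u_z)$ is locally bi-Lipschitz. Regard $v=z$, $p=u_x$ and $\kappa=k$ as functions of $(s,t)$. Then
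$$v_t=\frac1{u_{zz}},\qquad v_s=-\frac{u_{xz}}{u_{zz}},\qquad p_t=-v_s,\qquad p_s=\kappa v_t.$$
Hence $v_{ss}+(\kappa v_t)_t=0$, where $\sqrt\kappa$ is Lipschitz and comparable to $f(s)$.

The $t$-difference quotients of $\kappa$ are $O(f(s))$. So the $t$-difference quotients of $v$, which are bounded, solve (1.1) with $M=\operatorname{diag}(1,\kappa/f^2)$ and uniformly bounded $g$. Where $f=0$ we take $M=I$ and $g=0$. Theorem B and Caccioppoli's inequality show that $v_t$ is continuous and lies in $W_{\rm loc}$.

Consequently $v_{st}$ and $v_{ss}=-(\kappa v_t)_t$ lie in $L^2_{\rm loc}$. The function $v_s\in H^1_{\rm loc}$ solves (1.1) with the bounded field $g=(0,\kappa_sv_t/f)$, so it is continuous too. It follows that $u_{zz}$, $u_{xz}$ and $u_{xx}=(k+u_{xz}^2)/u_{zz}$ are continuous. ∎

## References

[F] V. S. Fediĭ, *On a criterion for hypoellipticity*, Math. USSR Sb. 14 (1971), 15–45.

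[FKP] R. Fefferman, C. Kenig, J. Pipher, *The theory of weights and the Dirichlet problem for elliptic equations*, Ann. of Math. 134 (1991), 65–124.

[Ge] A. Guerra, *On the sharp Hölder exponent in the De Giorgi–Nash–Moser theory*, arXiv:2606.28244.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer.

[Gu] P. Guan, *Regularity of a class of quasilinear degenerate elliptic equations*, Adv. Math. 132 (1997), 24–45.

[Ka] J.-P. Kahane, *Trois notes sur les ensembles parfaits linéaires*, Enseign. Math. 15 (1969), 185–192.

[KRSS1] L. Korobenko, C. Rios, E. Sawyer, R. Shen, *Local boundedness, maximum principles, and continuity of solutions to infinitely degenerate elliptic equations with rough coefficients*, Mem. Amer. Math. Soc. 269 (2021), no. 1311. See also arXiv:1608.01630 and arXiv:1703.00774.

[KRSS2] L. Korobenko, C. Rios, E. Sawyer, R. Shen, *Regularity for infinitely degenerate inhomogeneous elliptic equations, Part II: a lower half-Harnack inequality and continuity*, arXiv:1506.09203.

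[KS] L. Korobenko, E. Sawyer, *Continuity of infinitely degenerate weak solutions via the trace method*, J. Funct. Anal. 281 (2021).

[KuS] S. Kusuoka, D. Stroock, *Applications of the Malliavin calculus, II*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1–76.

[RSW] C. Rios, E. Sawyer, R. Wheeden, *Hypoellipticity for infinitely degenerate quasilinear equations and the Dirichlet problem*, J. Anal. Math. 119 (2013), 1–62; arXiv:1103.3030.
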